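# Prescribed-time stabilization of a perturbed chain of integrators by static feedback with linear gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a chain of integrators of any length and any time $T>0$, we construct a memoryless, time-invariant feedback under which, from time $T$ on, the state is bounded by a constant times the size of the measurement noise and unmatched disturbances. The control coefficient needs no upper bound, and matched uncertainties with a known bound are rejected exactly. The noise gain is optimal in every coordinate, up to a factor depending only on the length of the chain. This strengthens the theorem of Chitour, Ushirobira and Bouhemou, whose feedback has a nonlinear gain.

## 1. Introduction and results

Consider

$$
\dot x_i=x_{i+1}+f_i+d_i\quad(i<n),\qquad \dot x_n=b(t)u+f_n+d_n,\qquad u=k(x+\nu). \tag{1}
$$

The noise $\nu$ and the disturbance $d$ are measurable and locally bounded, with unknown bounds. The coefficient $b$ is locally integrable and $b\ge\underline b>0$. The term $f$ is an uncertainty with a known bound.

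### Previous results

- **Static feedback.** Chitour, Ushirobira and Bouhemou [1, §4] assume $\underline b\le b\le\overline b$. They construct a continuous feedback that brings the unperturbed system to zero by time $T$ and is input-to-state stable (ISS) with respect to $(\nu,d)$, with an unspecified nonlinear gain. Related homogeneous designs are in [2, 3]. Sliding-mode controllers [4, 5] reject bounded matched disturbances, but their accuracy in $x_n$ under noise of size $\varepsilon$ is of order $\varepsilon^{1/n}$.
- **Time-varying gains.** The feedback of [6] needs only $b\ge\underline b$, but it is not robust to measurement noise [1, 7].
- **Controllers with memory.** Polyakov and Krstic [8] store $x(0)$ in the feedback. Zhang and Fridman [9, Theorem 1], building on periodic delayed feedback [10], obtain a *linear* bound after a prescribed time, for noise and matched disturbances. Their controller uses a clock and past measurements, and the plant is an exactly known linear system.

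We show that a linear bound requires no clock, no memory and no exact model. Put

$$\|x\|_T=\sum_{i=1}^nT^{i-1}|x_i|.$$

Let $\rho:[0,\infty)\to[0,\infty)$ be nondecreasing and locally Lipschitz. Assume that along the solution

$$
|f_i|\le\frac1n\sum_{l\le i}T^{l-i-1}|x_l|\quad(i<n),\qquad |f_n|\le\rho(\|x\|_T). \tag{2}
$$

The first condition covers any given triangular linear growth bound once $T$ is small.

**Theorem 1.** For every $n\ge1$ there is a constant $C(n)$ with the following property. For all $T$, $\underline b$ and $\rho$, there is a locally bounded $k:\mathbb R^n\to\mathbb R$ such that every solution of (1)–(2) satisfies, for all $t\ge0$,

$$
\|x(t)\|_T\le C(n)\Big(\mathbf 1_{\{t<T\}}\|x(0)\|_T+\operatorname*{ess\,sup}_{[\max(0,t-T),\,t]}\big(\|\nu\|_T+T\|d\|_T\big)\Big). \tag{3}
$$

The feedback is locally Lipschitz away from the origin, and it is continuous everywhere if $\rho(0)=0$.

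Solutions are absolutely continuous and need not be unique. If $\rho(0)>0$, the control may take any value in its Filippov interval when $x+\nu=0$. A discontinuity is then unavoidable, because a continuous feedback cannot hold the origin against two different constant values of $f_n$.

Compared with [1], the gains and the overshoot are linear, the bound holds from time $T$ on, and the upper bound on $b$ is removed. When $\nu=d=0$, we get $x(t)=0$ for $t\ge T$ despite $f$. To my knowledge, no memoryless time-invariant feedback satisfying (3) was known for general $n$, even with $b\equiv1$ and $f=0$. This is an existence result: our constants are very large and, unlike [9], we measure the whole state.

**Proposition 2 (sharpness).** Let $k$ be any static feedback, with $b\equiv\underline b$ and $f=d=0$. Suppose a noise-free solution starting at $\varepsilon e_1=(\varepsilon,0,\dots,0)$ has first coordinate at most $\varepsilon/2$ at time $\tau$. Then for the constant noise $\nu=\varepsilon e_1$ there is a solution with $x(0)=0$ and

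$$\max_{[0,\tau]}|x_i|\ge\tfrac12(i-1)!\,\varepsilon\,\tau^{1-i}\qquad(1\le i\le n).$$

*Proof.* Subtract $\varepsilon e_1$ from the given solution and apply Taylor's formula to $x_1$. ∎

Taking $\tau=T$ shows that the noise gain in (3) is optimal up to $C(n)$. For $n\ge2$, the proposition also rules out a linear gain for every feedback whose settling time tends to zero at the origin. This includes all designs that are homogeneous of negative degree near the origin.

The feedback of [1] has degree $-\alpha$ near zero and degree $\alpha$ near infinity, for some $\alpha>0$. Thus $\tau$ is proportional to $\varepsilon^{\alpha}$ for small $\varepsilon$ and to $\varepsilon^{-\alpha}$ for large $\varepsilon$. Its gain is therefore at least $c\varepsilon^{1-(n-1)\alpha}$ and $c\varepsilon^{1+(n-1)\alpha}$ in these two ranges, and Theorem 1 is a strict improvement in both.

**Corollary 3.** For every controllable system $\dot x=Ax+Bu+d$ and every $T>0$, there is a continuous static feedback satisfying (3), with a constant depending on $A$, $B$ and $T$.

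*Proof.* Pass to Brunovský form and apply Theorem 1 with $\rho=0$ to each chain. The noise entering the preliminary linear feedback is an additional disturbance of size $O(|\nu|)$. ∎

## 2. The feedback

Write $|\cdot|$ for the $\ell^1$ norm and $v=x_n$. We first work in a normalized time scale and assume $n\ge2$.

**Constants.** Fix a large absolute constant $\Gamma$, and set

$$\delta_{n-1}=1/\Gamma,\qquad \delta_j=\Gamma^{-j}\delta_{j+1}\quad(1\le j\le n-2),\qquad \eta=\delta_1/200.$$

Then choose

$$W_1\ll H_1\ll W_2\ll\dots\ll W_{n-2}\ll H_{n-2}\ll W_{n-1}\ll K\ll1/\kappa,$$

each sufficiently large in terms of $n$ and all earlier constants. Put $W=W_{n-1}$. The constants $H_j$ and $K$ are used only in the analysis.

**Corridors.** For a parameter $r\ge0$, let $N_j=r+|x_1|+\dots+|x_j|$, with $N_0=r$. For $1\le j\le n-1$ and $N_j>0$, put $s_j=\operatorname{sgn}x_{j+1}$ and

$$
A_j=\max\Big\{N_{j-1}-s_jx_j,\ \frac{N_j^2}{N_{j+1}}\Big\},\qquad B_j=\frac{x_{j+1}^2}{A_j},\qquad D_j=B_j+W_j^2N_j,
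$$

$$
w_j=\frac{|x_{j+1}|}{N_j},\qquad p_j=\frac{|x_{j+1}|}{A_j},\qquad g_j=\frac{x_{j+2}+s_jB_j}{\delta_jD_j},
$$

where $g_j$ is defined for $j\le n-2$. Then

$$
B_j=p_jw_jN_j,\qquad w_j\le p_j\le w_j(1+w_j). \tag{4}
$$

The first inequality is an equality if $x_jx_{j+1}\le0$, and the second if $s_jx_j\ge N_{j-1}$. On $\{N_j>0\}$, the functions $s_jB_j$ and $D_j$ are locally Lipschitz and homogeneous of degree one in $(r,x_1,\dots,x_{j+1})$.

**The feedback uses $r=0$.** Let $\operatorname{sat}$ be the projection onto $[-1,1]$, and define

$$\sigma_0=\operatorname{sgn}x_1,\qquad \sigma_j=\operatorname{sat}\big(8(g_j+\sigma_{j-1})\big)\quad(1\le j\le n-2).$$

Near a point with $N_j=0$ and $x_{j+1}\ne0$, we have $g_j\to s_j/\delta_j$, so $\sigma_j=s_j$ nearby. We use this value at such points too. By induction, $\sigma_j$ is locally Lipschitz on $\{N_{j+1}>0\}$.

Next let $\chi(s)=\min\{1,\max\{0,s-1\}\}$ and

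$$
\psi(s)=\frac{\kappa s^{3/2}}{1+s^{3/2}},\qquad U(s)=\kappa^{-2}s^{1/2}(1+s^{3/2})^2,\qquad P(s)=\operatorname{sat}\big(2\cos(\eta^{-1}\log s)\big).
$$

Direct computation gives

$$
\begin{gathered}
\psi(s)\le\kappa\min\{1,s,s^{3/2}\},\qquad 0\le\psi'\le1,\qquad \psi'(s)U(s)=\tfrac{3s}{2\kappa},\qquad s^2\le\kappa\psi(s)U(s),\\
U(s)\ge\kappa^{-2}s,\qquad U(s/2)\ge U(s)/12,\qquad \int_0^\infty\frac{ds}{U(s)}\le3\kappa^2.
\end{gathered}\tag{5}
$$

Define

$$h=-1+\big(1+P(|v|)\big)\chi\Big(\frac{2w_{n-1}}W\Big)+\big(1-P(|v|)\big)\chi\Big(\frac{\psi(|v|)}{N_{n-1}}\Big),$$

with $h=-1$ if $v=0$ and $h=1$ if $N_{n-1}=0$. Whenever the second cutoff is positive, the first equals one. Hence $|h|\le1$. The feedback is

$$
k(x)=-\big(U(|x|)+\rho(2|x|)\big)\sigma(x),\qquad
\sigma=\begin{cases}\max\{\sigma_{n-2},h\},&v\ge0,\\ \min\{\sigma_{n-2},-h\},&v\le0,\end{cases}
\tag{6}
$$

with $k(0)=0$. It is odd and has the regularity stated in Theorem 1.

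**Idea.** When $x_j$ and $x_{j+1}$ have opposite signs and $w_j$ is large, the corridor $|g_j|\le2$ makes $x_{j+1}$ and $N_j$ decay at almost the same exponential rate. That rate can then blow up while all coordinates decrease. The function $h$ prevents the control from building up $|v|$ far beyond the other coordinates, which is the source of the linear gain. The oscillating function $P$ holds $v$ nearly constant against matched disturbances.

The priority rule in $\sigma_j$ is in the spirit of Teel's nested saturations [11] and the bang-bang funnel controller [12]. The final time rescaling is as in [1].

## 3. The last coordinate

Consider a solution with feedback (6) such that, for some $\varepsilon>0$,

$$b\ge1,\qquad |f_i|\le\tfrac1n(|x_1|+\dots+|x_i|)\ \ (i<n),\qquad |f_n|\le\rho(|x|),\qquad |\nu|,|d|\le\varepsilon.$$

**Conventions.** Quantities without a hat are evaluated at the true state with $r=K\varepsilon$. Quantities with a hat are evaluated at $\hat x=x+\nu$ with $r=0$. Thus $N_j-2r\le\hat N_j\le N_j$.

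Differential inequalities hold almost everywhere. Every statement has a mirror image under $x\mapsto-x$, which we use freely. Constants $C$ may depend on $n$ and the constants up to $K$, but never on $\kappa$, $\rho$, $\varepsilon$ or the solution.

For $j<n$, the equations give

$$
|\dot x_j-x_{j+1}|\le N_j,\qquad |\dot N_j-x_{j+1}\operatorname{sgn}x_j|\le2N_j. \tag{7}
$$

The main step is the following.

**Proposition 4.** There is $C$ such that, for every $\bar N\ge1$ and all sufficiently small $\kappa$ (depending on $\bar N$), the following holds. If a solution on $[0,\infty)$ satisfies

$$\text{(I)}\quad\varepsilon\ge1\qquad\text{or}\qquad\text{(II)}\quad N_n\le\bar N\text{ at all times},$$

then $N_n(t)\le Cr$ for some $t\le C$.

Say that the control *pushes down* if $\hat\sigma=1$ and $N_n\ge4r$. Then $|\hat x|\ge N_n/2$, so the term $\rho(2|\hat x|)$ dominates $f_n$. By (5),

$$
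\dot v\le-U(N_n)/16,\qquad\text{and}\qquad \tfrac d{dt}\psi(v)\le-10v\ \text{ if }v>0. \tag{8}
$$

In particular, pushing down with $v>0$ lasts at most $48\kappa^2$.

Let $S^\pm=\{s>0:\pm\cos(\eta^{-1}\log s)>3/4\}$. Every interval $[s,e^{7\eta}s]$ contains a subinterval of each set. If $|v|\ge r$ and $|v|\in S^\pm$, then $P(|\hat v|)=\pm1$.

**Lemma 5.** The control pushes down in each of these cases:

- (a) $v>0$ and $\psi(v)\ge3N_{n-1}$.
- (b) $v\ge2WN_{n-1}$, and either $v\in S^+$ or $x_{n-1}>\varepsilon$.
- (c) $\hat\sigma_{n-2}=1$, $N_{n-1}\ge Kr$ and $v\ge-WN_{n-1}/4$.
- (d) $\hat\sigma_{n-2}=1$, $N_{n-1}\ge Kr$, $-v\in S^-$ and $\psi(|v|)\le N_{n-1}/2$.

*Proof.* In all cases $N_n\ge4r$. In (a), and in (b) with $v\in S^+$, we have $\hat v>0$ and $\hat h=1$.

In the other case of (b), $\hat x_{n-1}>0$ and $\hat v\ge W\hat N_{n-1}$. Either $\hat N_{n-2}=0$ or $\hat g_{n-2}\ge1/\delta_{n-2}$. So $\hat\sigma_{n-2}=1$, and hence $\hat\sigma=1$.

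In (c) and (d), either $\hat v\ge0$ or $\hat h=-1$. ∎

We record three consequences.

*Growth.* By (b), $|v|$ cannot increase across an interval of $S^+$ lying above $2WN_{n-1}$. Hence $|v(t)|\le2\max\{|v(t_0)|,\,2W\max_{[t_0,t]}N_{n-1}\}$. With (7) and Gronwall's inequality,

$$N_n(t)\le Ce^{C(t-t_0)}N_n(t_0). \tag{9}$$

*Barrier.* While $\psi(|v|)\ge3N_{n-1}$, the control pushes $v$ towards zero, and $|\dot N_{n-1}|\le3|v|$. So this situation lasts at most $48\kappa^2$, and $\psi(|v|)-3N_{n-1}$ decreases during it. Therefore

$$\psi(|v|)\le3N_{n-1}\qquad(t\ge1). \tag{10}$$

*Holding.* Suppose that on $[a,t]$ we have $\hat\sigma_{n-2}=1$, $N_{n-1}\ge Kr$, $v<0$ and $\psi(|v|)\le N_{n-1}/2$. By (d), $|v|$ cannot decrease across an interval of $S^-$, so

$$|v(t)|\ge e^{-7\eta}|v(a)|. \tag{11}$$

**Lemma 6.** If $t_0\ge1$ and $N_{n-1}(t_0)\le Lr$, then $N_n\le45WLr$ at some time in $[t_0,t_0+7L]$.

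*Proof.* Follow the solution while $|v|>2WN_{n-1}$, say with $v>0$. Then $\dot x_{n-1}\ge v/2$ and $\dot N_{n-1}\le2v$. Until $x_{n-1}$ exceeds $\varepsilon$, we have $\int v\le4Lr$, so $N_{n-1}\le9Lr$.

Afterwards the control pushes down by Lemma 5(b). By (8) and (10), the remaining integral of $v$ is at most $3Lr$. Thus $\int v\le7Lr$ and $N_{n-1}\le15Lr$ throughout. Since $v\ge r$, the duration is at most $7L$. At the end, $N_n\le(1+2W)N_{n-1}$. ∎

**Proof of Proposition 4 for $n=2$.** By Lemma 6, it suffices to rule out $N_1>Kr$ on $[1,4]$. Suppose this holds, say with $x_1>0$. Then $\hat\sigma_0=1$ and $N_1\le2x_1$.

The control pushes down while $v\ge-10x_1$. For $-10x_1\le v\le0$ we have $\frac d{dt}(v/x_1)\le120-\kappa^{-2}/16$. Hence $v\le-10x_1$ at some time $t_1\le2$.

Put $F=10\,x_1(t_1)^{1/3}x_1^{2/3}$. As long as $v\le-F/2$, the coordinate $x_1$ decreases and $\dot x_1\le-F/4$. If also $|v|\le F$, then (5) gives $\psi(|v|)\le N_1/2$ in both cases (I) and (II). By (11), $|v|\ge e^{-7\eta}F$, so $v\le-F/2$ never fails. Thus $x_1$ reaches zero by time $t_1+6/5$, a contradiction. ∎

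## 4. Estimates for one level

From now on $n\ge3$ and $1\le j\le n-2$. Call level $j$ *regular* if $w_j\le H_j$ or $x_jx_{j+1}\le0$. Put

$$\Omega_j=\frac{\delta_{j+1}D_{j+1}}{\delta_jD_j},\qquad g_{n-1}=\frac{\dot v+s_{n-1}B_{n-1}}{\delta_{n-1}D_{n-1}}.$$

Constants in $O(\cdot)$ are absolute, and $X\approx Y$ means $X=(1+O(\delta_j))Y$.

**Lemma 7.**

(a) If $x_{j+1}\ge H_jN_j$ and $g_j\le2$, then

$$\dot x_{j+1}\le-(1-O(\delta_j))\,p_jx_{j+1},\qquad \dot A_j\ge-(1+O(\delta_j))\,p_jA_j.$$

In (b)–(d), assume $|g_j|\le2$.

(b) If $w_j\le H_j$, then $w_{j+1}\le W_{j+1}^{1/2}$. If $w_j>H_j$, then $x_{j+1}x_{j+2}<0$ and

$$|x_{j+2}|\approx B_j\approx D_j,\qquad w_{j+1}\approx p_j,\qquad D_{j+1}/D_j\approx p_j+W_{j+1}^2/p_j.$$

(c) $\Omega_j\ge W_{j+1}$. If also $j\le n-3$ and $|g_{j+1}|\le2$, then $\Omega_j\le6\Omega_{j+1}/\Gamma$.

(d) If level $j$ is regular or $x_{j+1}>0$, then $\dot g_j\le\Omega_j(g_{j+1}+\tfrac14)$.

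*Proof.* Let $c_j$ denote constants depending only on the constants up to $H_j$. When $w_j\ge H_j$, we have $D_j\approx B_j$ and $N_{j+1}\approx|x_{j+1}|=B_j/p_j$.

(a) Here $x_{j+2}\le-(1-O(\delta_j))B_j$, which with (7) gives the first bound. On the first branch of the maximum defining $A_j$,

$$\dot A_j=-x_{j+1}+O(N_j)\approx-p_jA_j.$$

The second branch is active only if $x_j>0$. Then $\dot N_j>0>\dot N_{j+1}$ by (7), so $\dot A_j>0$.

(b) If $w_j\le H_j$, then $D_j$, $N_{j+2}$ and $B_{j+1}$ are at most $c_jN_j$, and $w_{j+1}\le c_j$. If $w_j>H_j$, then $x_{j+2}\approx-s_jB_j$. Hence $A_{j+1}=N_{j+1}$ and $B_{j+1}\approx p_jB_j$, which gives the claims.

(c) Let $\omega_j=D_{j+1}/D_j$. If $w_j\le H_j$, then $W_{j+1}^2/c_j\le\omega_j\le c_jW_{j+1}^2$. Together with (b), this gives in all cases

$$\tfrac12\max\{w_j,W_{j+1}\}\le\omega_j\le2w_{j+1}+W_{j+1}^3.$$

Since $W_{j+2}\ge W_{j+1}^3$, we get $\omega_j\le6\omega_{j+1}$. Now use $\Omega_j=\Gamma^j\omega_j$.

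(d) Differentiation gives $\delta_jD_j\dot g_j=\delta_{j+1}D_{j+1}g_{j+1}+E$, where

$$E=\xi-s_{j+1}B_{j+1}+\tfrac d{dt}(s_jB_j)-\delta_jg_j\dot D_j.$$

Here $\xi=\dot x_{j+2}-x_{j+3}$ for $j<n-2$, and $\xi=0$ for $j=n-2$. So $|\xi|\le N_{j+2}$. We need $E\le\delta_{j+1}D_{j+1}/4$.

If $w_j\le H_j$, homogeneity and (7) give $|E|\le c_jN_j$. This suffices because $D_{j+1}\ge W_{j+1}^2N_j$.

If $x_{j+1}>H_jN_j$, then $\xi$ and $W_j^2\dot N_j$ are $O(\delta_j)p_jB_j$. So

$$E=(1+O(\delta_j))\,p_jB_j+(1-\delta_jg_j)\dot B_j.$$

By (a), $\dot B_j\le-(1-O(\delta_j))p_jB_j$. Thus $E\le O(\delta_j)D_{j+1}$, which suffices because $\delta_j/\delta_{j+1}\le1/\Gamma$.

If in addition $x_j\le0$, the first branch is active, so $\dot B_j\approx-p_jB_j$ and $|E|\le O(\delta_j)D_{j+1}$. The mirror image of this two-sided bound covers the remaining regular case. ∎

**Lemma 8.** Let $q_j=x_{j+1}/N_j$.

- (a) If $x_j>0$, $q_j\ge W_j$ and $g_j\le2$, then $\dot q_j\le-p_jw_j/2$.
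- (b) If $g_j\le-\frac12$, and either $x_j>0$ or $q_j\ge-W_j^{1/2}$, then $\dot q_j\le-\frac{\delta_j}4(q_j^2+W_j^2)$.
- (c) If $x_j<0$, $q_j\ge W_j$ and $\pm g_j\ge\frac32$, then $\pm\dot q_j\ge\delta_jq_j^2$.

*Proof.* By (7),

$$
\dot q_j=\big(-s_jp_jw_j-w_j^2\operatorname{sgn}x_j\big)+\delta_jg_j(p_jw_j+W_j^2)+R,\qquad|R|\le1+3w_j. \tag{12}
$$

By (4), the first bracket vanishes if $x_jx_{j+1}<0$, is nonpositive if $q_j\ge0$, and is at most $3W_j^{3/2}$ if $w_j\le W_j^{1/2}$. In case (a) it equals $-p_jw_j-w_j^2$. The three claims follow since $W_j$ is large. ∎

**Lemma 9 (noise).**

- (a) If level $j$ is regular, $N_j\ge Kr$, $|c|\le2$ and $g_j\ge c$, then $\hat g_j\ge c-\frac18$.
- (b) If $x_{j+1}\ge W_jN_j$, $N_{j+1}\ge Kr$ and $g_j\ge\frac32$, then $\hat\sigma_j=1$.

*Proof.* Here $o(1)$ tends to zero uniformly as $K\to\infty$.

(a) We have

$$\varepsilon+|\hat s_j\hat B_j-s_jB_j|+|\hat D_j-D_j|=o(1)D_j.$$

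For $w_j\le H_j$, this follows from homogeneity and Lipschitz continuity. Otherwise it follows from $\hat s_j=s_j$ and $N_j-2r\le\hat A_j\le N_j=A_j$. Insert it into $x_{j+2}+s_jB_j\ge c\delta_jD_j$.

(b) If $\hat N_j=0$, the claim holds by definition. Otherwise note that

$$\hat N_{j-1}-\hat x_j\le N_{j-1}-x_j,\qquad \hat N_j\le N_j,\qquad \hat N_{j+1}\ge(1-o(1))N_{j+1}.$$

So $\hat B_j\ge(1-o(1))B_j$. Also $\varepsilon=o(1)B_j$. Hence

$$\hat x_{j+2}+(1-\tfrac98\delta_j)\hat B_j\ \ge\ x_{j+2}+(1-\tfrac32\delta_j)B_j\ \ge\ \tfrac32\delta_jW_j^2N_j\ \ge\ \tfrac98\delta_jW_j^2\hat N_j.$$

Thus $\hat g_j\ge\frac98$, which forces $\hat\sigma_j=1$. ∎

## 5. Locking the corridors

Let

$$Z=\frac{x_{n-1}^4}{A_{n-2}^3}=p_{n-2}^3|x_{n-1}|.$$

Put $\bar Z=\infty$ in case (I), and $\bar Z=8H_{n-2}^6\bar N$ in case (II). By (4) and Lemma 7(a):

**(Z)** If $w_{n-2}\le H_{n-2}$, then $Z\le\bar Z$. If $w_{n-2}\ge H_{n-2}$ and $s_{n-2}g_{n-2}\le2$, then $\dot Z\le0$.

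**Definition.** Level $n-1$ is *locked* at time $t$ if $t\ge1$, $N_{n-1}\ge Kr$ and $Z\le\bar Z$. Recursively, level $j\le n-2$ is:

- *good* if it is regular, $N_j\ge Kr$, and level $j+1$ is locked;
- *locked* at $t$ if it is good on some interval $[a,t]$, possibly a point, with $|g_j(a)|\le\frac32$;
- *half-good* if it is good, or if level $j+1$ is locked and $x_{j+1}\ge W_jN_j$.

**Lemma 10 (tracking).**

- (a) If level $j$ is half-good on $[a,t]$ and $g_j(a)\le\frac32$, then $g_j\le\frac{13}8$ on $[a,t]$. In particular, a locked level has $|g_j|\le\frac{13}8$.
- (b) If level $j$ is locked and $\hat\sigma_{j-1}=1$ on $[a,t]$, and $\int_a^t\Omega_j\ge10$, then $g_j(t)\le-\frac12$.

By Lemma 7(c), the integral condition holds once $t-a\ge10/W_{j+1}$.

*Proof.* We use downward induction on $j$. The key claim is that if level $j$ is half-good, $|g_j|\le2$ and $\hat\sigma_j=1$ on $[a,t]$, then

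$$g_j(t)\le g_j(a)+\tfrac18-\tfrac14\int_a^t\Omega_j. \tag{13}$$

*The claim implies the lemma.* In (a), Lemma 9 gives $\hat\sigma_j=1$ whenever $g_j\ge\frac32$. So (13) prevents $g_j$ from rising from $\frac32$ to above $\frac{13}8$.

In (b), $\hat\sigma_j=1$ whenever $g_j\ge-\frac34$. Suppose $g_j(t)>-\frac12$. By (13), $g_j$ cannot have risen from $-\frac34$, so $g_j>-\frac34$ on all of $[a,t]$. Then (13) gives $\int_a^t\Omega_j<9$, a contradiction.

*The claim for $j\le n-3$.* By induction, $g_{j+1}\le-\frac12$ outside an initial interval on which $\int\Omega_{j+1}\le10$. On that interval, $|g_{j+1}|\le2$ and $\int\Omega_j\le60/\Gamma$. Integrating Lemma 7(d) gives (13), since $150/\Gamma\le\frac18$.

*The claim for $j=n-2$.* Drop the index $n-2$ from $g,\delta,p,B,D,\Omega$. Let $a'$ be the first time in $[a,t]$ with $v\ge-WN_{n-1}/8$, or $a'=t$ if there is none.

On $[a,a')$, Lemma 7(b) gives $x_{n-1}>H_{n-2}N_{n-2}$, $|v|\le2B$, $p\ge W/16$ and

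$$\Omega\le\frac{514\,p}{\Gamma\delta}\le\frac{2p}\delta.$$

Moreover,

$$\psi(|v|)\le\kappa\min\{1,\sqrt{8Z}\,x_{n-1}\}\le N_{n-1}/2$$

in both cases (I) and (II), for small $\kappa$. So (11) applies. Also $\dot B\le-pB/2$ by Lemma 7(a), and

$$\log(|v|/B)=\log(1-\delta gD/B)=-\delta\big(g+O(\delta)\big).$$

Together these give

$$g(a')\le g(a)+O(\delta)+\frac{7\eta}{\delta}-\frac14\int_a^{a'}\Omega,$$

and $O(\delta)+7\eta/\delta\le\frac18$.

It remains to show $\dot g\le-\Omega/4$ on $[a',t]$. Whenever $v\ge-WN_{n-1}/4$, the control pushes down. By Lemma 7(b), (4), (5) and (10),

$$D_{n-1}\le v^2/N_{n-1}+2W^2N_{n-1}\le U(N_n)/32.$$

So at such times $g_{n-1}\le-1$, and $\dot g\le-\Omega/4\le-W/4$.

The inequality $v\ge-WN_{n-1}/4$ cannot fail after $a'$. Otherwise $w_{n-1}$ would cross $[W/8,W/4]$ upwards with $v<0$. This crossing takes time at most $16/W$, because $|g|\le2$. During it, $w_{n-1}\approx p$, and $\dot p\le O(\delta)p^2$ by Lemma 7(a). So $w_{n-1}$ could grow only by a factor $1+O(\delta)$, a contradiction. ∎

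**Lemma 11 (persistence).** Let level $j$ be locked at $t_0$, with $N_j\ge Kr$ on $[t_0,t_1]$. If level $j$ is regular throughout, or $x_j\ne0$ throughout, then it stays locked on $[t_0,t_1]$.

*Proof.* We use downward induction. Let $[t_0,t']$ be the maximal subinterval on which $|g_j|\le2$.

Level $j+1$ stays locked there. For $j=n-2$ this follows from (Z). Otherwise level $j+1$ is regular by Lemma 7(b), and the induction hypothesis applies.

Level $j$ is also regular there. Indeed, if $x_j\ne0$, regularity could be lost only by $w_j$ increasing through $H_j$ with $x_jx_{j+1}>0$. Lemma 8(a) forbids this.

So level $j$ is locked on $[t_0,t']$. Then $|g_j|\le\frac{13}8$ there, and $t'=t_1$. ∎

A lock may be lost when $x_j$ crosses zero. The next lemma bounds the resulting overshoot.

**Lemma 12 (braking).** Let level $j$ be locked at $t_0$. Let $t_1\ge t_0$ be the first time with $w_j\le W_j$ or $N_{j+1}\le Kr$. For $t\in[t_0,t_1]$, level $j+1$ is locked, $N_j(t)\le5N_j(t_0)$, and

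$$t-t_0\le\frac2{W_j}\Big(1+\log\frac{N_j(t_0)}{\min_{[t_0,t]}N_j}\Big).$$

*Proof.* Assume $t_1>t_0$ and, by symmetry, $x_{j+1}>0$. If $j\le n-3$, level $j+1$ stays locked by Lemma 11. If $j=n-2$, it stays locked by (Z) as long as $g_j\le2$. Apply Lemma 10(a) from the start of the lock of level $j$. In both cases it follows that $g_j\le\frac{13}8$ and level $j+1$ is locked on all of $[t_0,t_1]$.

By (7), $\dot x_j\ge W_jN_j/2$ and $|\dot N_{j-1}|\le\dot x_j/2$. So there are at most three successive phases.

1. While $x_j<0$, we have $\dot N_j\le-W_jN_j/2$. This gives the logarithmic part of the time bound.
2. While $0\le x_j\le N_{j-1}$, we have $N_{j-1}\le N_j(t_0)+x_j/2$. Hence $N_j\le4N_j(t_0)$.
3. Once $x_j\ge N_{j-1}$, we have $p_j\ge w_j^2$, so $\dot w_j\le-w_j^3/2$ by Lemma 8(a). Thus $\dot N_j/N_j\le2w_j\le4\frac d{dt}(1/w_j)$, and $N_j$ grows by a factor at most $e^{4/W_j}\le\frac54$.

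In phases 2 and 3, $\dot w_j\le-w_j^2/2$. Together they last at most $2/W_j$. ∎

Define

$$\mu_{n-2}=50,\qquad \mu_j=50\exp(18\mu_{j+1}^2/\delta_{j+1}),\qquad M_j=\mu_jW_j.$$

The $\mu_j$ depend only on the $\delta_i$, so we may assume $H_j\ge2M_j$.

**Lemma 13 (acquiring a lock).** Suppose that at $t_0$ level $j+1$ is locked, $w_j\le W_j$ and $N_j\ge2^{n-j}Kr$. Then level $j$ is locked at some $t_1\in[t_0,t_0+W_{j+1}^{-1/2}]$, and on $[t_0,t_1]$ we have $w_j\le M_j$ and $N_j\le2N_j(t_0)$.

*Proof.* Let $J$ be the maximal initial subinterval of $[t_0,t_0+W_{j+1}^{-1/2}]$ on which $w_j\le M_j$. By (7), $N_j$ stays within a factor two of $N_j(t_0)$ on $J$.

Suppose level $j$ is never locked on $J$. We prove, by downward induction on $j$, that

$$|J|<W_{j+1}^{-1/2},\qquad N_{j+1}\le\tfrac15\mu_jN_{j+1}(t_0)\ \text{ on }J. \tag{14}$$

The second bound gives $w_j\le\frac25\mu_j(1+W_j)<M_j$ on $J$. So (14) contradicts the maximality of $J$.

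On any subinterval of $J$ where level $j+1$ is locked, level $j$ is good, so $|g_j|>\frac32$. By symmetry take $g_j>\frac32$. Then

$$\hat\sigma_j=1,\qquad x_{j+2}\ge-B_j\ge-2M_j^3N_j\ge-W_{j+1}^{1/2}N_{j+1}. \tag{15}$$

*Case $j=n-2$.* Level $n-1$ is locked on $J$ by (Z). By (15) and Lemma 5(c), the control pushes down on all of $J$.

The phase $v>0$ lasts at most $48\kappa^2$. By (8) and (10), $\int v\le N_{n-1}(t_0)$ over that phase. The phase $v\le0$ lasts at most $C\kappa^2$, by (15) and $\dot v\le-\kappa^{-2}N_j/16$. Hence $|J|\le C\kappa^2$ and $\int_J|v|\le2N_{n-1}(t_0)$. Now (7) gives (14).

*Case $j\le n-3$.* Follow three successive stages, each only as far as it lies in $J$.

*Stage 1.* Apply Lemma 12 at level $j+1$. On $J$ we have $N_{j+2}>Kr$ and $N_{j+1}\ge N_j\ge N_{j+1}(t_0)/(4W_j)$. So within time $2(1+\log(4W_j))/W_{j+1}$ we reach $w_{j+1}\le W_{j+1}$, with level $j+2$ locked. Meanwhile $N_{j+1}$ grows by a factor at most $5$.

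*Stage 2.* Apply the present lemma at level $j+1$. Within a further time $W_{j+2}^{-1/2}$, level $j+1$ is locked with $w_{j+1}\le M_{j+1}$. Meanwhile $N_{j+1}$ grows by a factor at most $2$.

*Stage 3.* By Lemma 11, level $j+1$ now stays locked as long as $w_{j+1}\le H_{j+1}$, and we may assume (15). During the first $10/W_{j+2}$ units of time, $q_{j+1}$ changes by at most $1$, by (12). Afterwards Lemmas 10(b) and 8(b) give

$$\dot q_{j+1}\le-\delta_{j+1}W_{j+1}^2/4.$$

Thus $-W_{j+1}^{1/2}\le q_{j+1}\le M_{j+1}+1$, so $w_{j+1}$ never reaches $H_{j+1}$. This stage therefore runs to the end of $J$, and it lasts at most $9\mu_{j+1}/(\delta_{j+1}W_{j+1})$. Since $\dot N_{j+1}\le2M_{j+1}N_{j+1}$, the growth factor of $N_{j+1}$ is at most $\exp(18\mu_{j+1}^2/\delta_{j+1})$.

The three durations sum to less than $W_{j+1}^{-1/2}$. The three growth factors multiply to at most $\mu_j/5$. This proves (14). ∎

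## 6. Completion of the proofs

### Proof of Proposition 4 for $n\ge3$

Call a time $t\ge1$ *terminal* if $N_{n-1}\le K^2r$, or if some level $j\le n-2$ is locked with $N_j\le K^2r$.

Suppose level $j$ is locked and $N_j\le Lr$. Since always $N_j\ge r$, Lemma 12 shows that within time $2(1+\log L)$, level $j+1$ is locked with

$$N_{j+1}\le\max\{K,\,5(1+W_j)L\}\,r.$$

Iterate this and finish with Lemma 6. We get $N_n\le Cr$ within time $C$ of any terminal time. It remains to bound the first terminal time.

We argue on an interval starting at $1$ that contains no terminal time. There, by Lemma 11, a locked level $j\le n-2$ stays locked as long as $x_j\ne0$.

**Each level becomes locked within time $C$.** We use downward induction. Start at time $1$ if $j=n-2$, and otherwise at a time when level $j+1$ is locked.

At the first time with $w_j\le W_j$, level $j+1$ is locked. For $j=n-2$ this follows from (Z), and otherwise from the persistence just noted. Also $N_j>K^2r/(1+W_j)\ge2^nKr$, so Lemma 13 applies.

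It therefore suffices to bound the initial interval on which $w_j>W_j$ and level $j$ is not locked. Say $x_{j+1}>0$ there. Then $x_j$ increases, $N_{j+1}>K^2r$, and level $j+1$ stays locked if $j\le n-3$. While $x_j<0$ we have $\dot N_j\le-w_jN_j/2$. There are at most three successive phases.

*Phase 1: $x_j<0$ and $N_j\ge Kr$.* Put $\tau=1/w_j\in(0,1)$. Put $\phi=(N_j/\bar Z)^{1/4}$ if $j=n-2$, and $\phi=0$ otherwise. Then $\phi\le1$ is nonincreasing.

For $j=n-2$ we have $Z=w_j^4N_j$ in this phase. So, for every $j$, level $j$ is good whenever $\tau>\phi$. Since it is not locked, $|g_j|>\frac32$ at such times.

If ever $\tau>\phi$ and $g_j<-\frac32$, then $\dot\tau\ge\delta_j$ by Lemma 8(c). Both inequalities then persist, and the phase ends within time $1/\delta_j$.

Before that happens, $\dot\tau\le-\delta_j$ when $\tau>\phi$, and $\dot\phi\le-w_j\phi/8\le-\frac18$ when $\tau\le\phi$. So $\max\{\tau,\phi\}$ decreases at rate at least $\delta_j$. The whole phase lasts at most $2/\delta_j$.

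*Phase 2: $x_j<0$ and $N_j<Kr$.* Since $N_j\ge r$, this lasts at most $(2\log K)/W_j$.

*Phase 3: $x_j>0$.* First let $j\le n-3$. While $g_j>\frac32$, Lemma 9(b) gives $\hat\sigma_j=1$. After a delay of at most $1$, Lemmas 10(b) and 8(b) give

$$\dot q_{j+1}\le-\tfrac14\delta_{j+1}(q_{j+1}^2+W_{j+1}^2).$$

This can hold for time at most $4\pi/(\delta_{j+1}W_{j+1})$. So $g_j\le\frac32$ within time $C$, and $g_j\le2$ thereafter by Lemma 10(a). Then $\dot w_j\le-w_j^2/2$ by Lemma 8(a).

Now let $j=n-2$. If $v\ge0$, then $g_j\ge1/(2\delta_j)$, and the control pushes down by Lemmas 9(b) and 5(c). So after a delay of at most $1$, we have $v\le0$ for the rest of the phase. By (7), again $\dot w_j\le-w_j^2/2$.

In both cases the phase ends within time $C$. This completes the induction.

**A lock at level 1 forces a terminal time.** Until a terminal time occurs, the lock persists and $N_1=r+|x_1|>K^2r$. Say $x_1>0$. Then $\hat\sigma_0=1$. After a delay of at most $1$, Lemmas 10(b) and 8(b) give

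$$\dot q_1\le-\tfrac14\delta_1(q_1^2+W_1^2),$$

which can hold for time at most $4\pi/(\delta_1W_1)$.

So a terminal time occurs before time $C$. None of these bounds depends on $\kappa$ or $\bar N$. ∎

### Proof of Theorem 1

Let $n\ge2$, and consider the normalized setting of Section 3. A solution given on a compact interval can be continued with $b=1$ and $f=d=\nu=0$, by the existence theorem of Peano or Filippov. By (9), the continuation is global.

By Proposition 4 and (9), there are $T_*\ge1$ and $C_1$, independent of $\kappa$, $\bar N$ and $\rho$, such that $N_n(T_*)\le C_1r$ in cases (I) and (II). Set $\bar N=(C_1+1)K$, and only now fix $\kappa$.

Apply case (I), with $\max\{\varepsilon,1\}$ in place of $\varepsilon$, to every time shift of the solution. This gives

$$|x(t)|\le C_1K\max\{\varepsilon,1\}\qquad(t\ge T_*).$$

If $\varepsilon<1$, it follows that $N_n\le\bar N$ for $t\ge T_*$, so case (II) applies from then on. Thus for every $\varepsilon>0$, with $T_0=2T_*$,

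$$|x(t)|\le C_1K\varepsilon\quad(t\ge T_0),\qquad |x(t)|\le C\big(|x(0)|+\varepsilon\big)\quad(t\le T_0), \tag{16}$$

where the second bound comes from (9).

For $n=1$, use (6) with $\sigma=\operatorname{sgn}x_1$, and take $r=\varepsilon$. By (8), $\frac d{dt}|x|\le-U(|x|)/16$ whenever $|x|\ge3r$. This gives bounds of the form (16) with $T_0=1$.

Now fix $t$. Restrict the solution to $[\max(0,t-T_0),t]$ and continue it as above. In (16), let $\varepsilon$ decrease to the essential supremum of $|\nu|+|d|$ on that interval. This proves the normalized form of (3), including the case where the supremum is zero.

Finally, let $\theta=T/T_0$, $\Lambda=\operatorname{diag}(1,\theta,\dots,\theta^{n-1})$ and $y(s)=\Lambda x(\theta s)$. Then

$$|\Lambda x|\le\|x\|_T\le T_0^{n-1}|\Lambda x|.$$

Let $\tilde k$ be the feedback (6) for $\tilde\rho(s)=\theta^n\rho(T_0^{n-1}s)$, and put

$$k(x)=\underline b^{-1}\theta^{-n}\tilde k(\Lambda x).$$

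By (2) and $\theta\le T$, the function $y$ solves the normalized system with coefficient $b/\underline b\ge1$, noise $\Lambda\nu$ and disturbance $\theta\Lambda d$. The normalized estimate now gives (3), with a constant depending only on $n$. ∎
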